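# Quantum bit commitment with optimal cheat sensitive binding and sealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how cheat sensitive a quantum bit commitment can be against both participants. Let $s$ be the probability that a participant cheats successfully without being caught, and $\delta$ the probability of being caught. Protocols with $s\le\frac12+c\sqrt\delta+\varepsilon$, where $c=c_A$ for Alice and $c=c_B$ for Bob, exist for every $\varepsilon>0$ if and only if $c_Ac_B\ge3/2$. We also find the exact trade-off between the two largest values of $s$. Its symmetric point is $\cos^4(\pi/8)\approx0.7286$, below the value $0.739$ that is optimal when only the committer is checked. The lower bounds hold for any finite number of messages and any finite dimension.

## 1. Introduction

Bit commitment lets one participant fix a bit now and disclose it later to another who does not trust her. It is a basic tool for coin flipping, zero-knowledge proofs and secure two-party computation.

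In the *commitment* phase Alice gives Bob evidence of a bit $b$. In the *opening* phase she discloses $b$ and the evidence is checked. Three properties are wanted. *Correctness*: honest participants accept, and Bob outputs $b$. *Sealing*: Bob does not learn $b$ early. *Binding*: Alice cannot choose $b$ late.

The Mayers–Lo–Chau (MLC) theorem [1,2] rules out having all three. When only Alice is checked, Chailloux and Kerenidis [3] showed that the optimal cheating probability is about $0.739$. Cheat sensitive quantum bit commitment (CSQBC), introduced by Hardy and Kent [4] and by Aharonov et al. [5], asks instead that cheating carry a risk of detection.

The bit escrow of [5] detects an advantage with probability quadratic in that advantage, but it tests only one participant. The two-sided case was left open there. Jakoby et al. [6] presented a two-sided scheme whose binding guarantee is stated for a committer who has first settled on a value. Ishizaka [7] attacked the two-sided proposals of [4,5] and identified the obstacle: both participants want to test the same shared state, and a quantum coin flip that picks the tester can itself be exploited. G. P. He [8] bounded the security of a class of schemes, and Mochon [9] excluded detection that is linear in the advantage.

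Li, Xu, Huang and Wan [10] proposed a scheme with cheat sensitive binding and approximate sealing. They claimed that Bob's advantage tends to $0$ while an alteration by Alice is detected with probability tending to $1$. By the MLC theorem these two limits cannot be reached together. This leaves the question of how much sensitivity is attainable. To our knowledge, no matching bounds for two-sided CSQBC have been published.

In this paper we give such bounds. Protocols have finitely many messages, finite-dimensional registers, no prior shared state and perfect correctness. At the end each participant accepts or rejects, and refusing to continue leads to rejection. A cheater is unrestricted and plays one of two games.

- *Binding.* After the commitment phase, a dishonest Alice receives a uniformly random bit $g$. She wins if Bob accepts and outputs $g$.
- *Sealing.* An honest Alice commits to a uniformly random $b$. A dishonest Bob records a guess $g$ at the end of the commitment phase. He wins if $g=b$ and Alice finally accepts.

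For a given strategy, let $s$ be the winning probability, $\delta$ the probability that the honest participant rejects, and $f=1-s-\delta$. Bob's guess is therefore right with probability at most $s+\delta$, counting the runs in which he is caught. Let $P_A$ and $P_B$ be the suprema of $s$ in the two games.

**Theorem 1.** *Let $c_A,c_B>0$. The following holds if and only if $c_Ac_B\ge3/2$: for every $\varepsilon>0$ there is a protocol in which all strategies of Alice and Bob satisfy, respectively,*
$$s\le\tfrac12+c_A\sqrt\delta+\varepsilon,\qquad s\le\tfrac12+c_B\sqrt\delta+\varepsilon. \tag{1}$$

**Theorem 2.** *Every protocol satisfies*
$$\sqrt{P_A}+\sqrt{P_B}\ge1+1/\sqrt2. \tag{2}$$
*Put $\kappa=1-1/\sqrt2$. For every $p\in(0,1)$ and $\varepsilon>0$ there is a protocol with $P_A\le(1-\kappa p)^2+\varepsilon$ and $P_B\le(1/\sqrt2+\kappa p)^2+\varepsilon$.*

Thus the infimum of $\max(P_A,P_B)$ is $(3+2\sqrt2)/8=\cos^4(\pi/8)$. The optimal curve of [3] has the same $P_A$ and the larger value $P_B=(1+p)/2$. There is no conflict, since Bob is not checked in [3]. For the setting of [10], inequality (2) shows that if Bob cannot guess $b$ with probability above $\frac12+\varepsilon$, then $P_A\ge1-\sqrt2\,\varepsilon$.

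Our commitment phase follows [3]. The new part of the scheme is the opening, where both participants test one shared state together and no tester is picked. We build this test from the point games of Kitaev and Mochon [11,12], run in reverse time and carrying several security bounds at once. Point games with penalties have been studied for weak coin flipping in [13].

Section 2 describes the scheme. Section 3 proves its security and optimality and discusses its practicability. Section 4 concludes.

## 2. The Quantum Bit Commitment Scheme

Fix $p\in(0,1)$, put $p_1=p$ and $p_0=1-p$, and let
$$|\Phi\rangle=\sqrt{p_0}\,|00\rangle+\sqrt{p_1}\,|11\rangle .$$
Each participant holds one qubit of this state, called their *label*. A *weight* is a pair $x=(x_0,x_1)$ of positive numbers. Two weights $x,y$ are *opposite* if $(x_1-x_0)(y_1-y_0)<0$. We use the following sub-protocols, which are constructed in Section 3.4.

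**Lemma 1.**

*(a) Let $\mathcal X,\mathcal Y$ be nonempty finite sets of weights, at least one weight having unequal entries. Suppose every member $x$ of either set satisfies $\sum_kp_k/x_k^2<1$. Then there is a test that honest participants holding $|\Phi\rangle$ always pass, with the following guarantee. For any initial state and any behaviour of Bob, an honest Alice accepts with probability at most $\sum_kx_k\pi_k$ for every $x\in\mathcal X$. Here $\pi_k$ is the probability that measuring her label at the start would give $k$. The same holds for an honest Bob and $\mathcal Y$.*

*(b) Such a test also exists for $\mathcal X=\{x\}$ and $\mathcal Y=\{y\}$ if $x,y$ are opposite, $\sum_kp_k/x_k<1$ and $\sum_kp_k/y_k<1$.*

*(c) For opposite $x,y$ and $\eta>0$, there is a preparation protocol that gives honest participants exactly $|\Phi\rangle$. Against any Bob it guarantees $\sum_kx_k\pi_k\le\sum_kp_kx_k+\eta$. Here $\pi_k$ is the probability that Alice has not rejected and that measuring her final label would give $k$. The same holds for an honest Bob and $y$.*

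The scheme has two versions. Version I attains Theorem 1 and version II attains Theorem 2.

**[Pre-commitment phase]**

(1) Alice and Bob agree on $p$ and on the weights given in Section 3.3.

(2) They establish $|\Phi\rangle$. In version I, Alice prepares it and sends Bob his label. In version II, they run the preparation of Lemma 1(c).

**[Commitment phase]**

(3) Alice prepares a qubit $Q$ in $|0\rangle$. If $b=1$, she applies a CNOT from her label to $Q$. She sends $Q$ to Bob. The honest state is now $\sum_k\sqrt{p_k}\,|k\rangle|k\rangle|kb\rangle_Q$.

**[Opening phase]**

(4) Alice announces $b$.

(5) If the announced bit is $1$, Bob applies a CNOT from his label to $Q$. He then measures $Q$ and rejects unless the result is $0$.

(6) They test their labels, using Lemma 1(a) in version I and Lemma 1(b) in version II. If Bob accepts, he outputs the announced bit.

## 3. Analysis

When both participants are honest, step (5) restores $|\Phi\rangle$, so both accept. We first bound a dishonest Alice and a dishonest Bob, and then construct the sub-protocols. After that we show that no protocol does better.

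### 3.1 Cheat sensitive binding

Let $y^+,y^-\in\mathcal Y$ and $u,v\ge0$. Let $\pi_k$ be the probability that Bob has not rejected in step (2) and that his label would be found equal to $k$. We claim that every strategy of Alice satisfies
$$us+vf\le\pi_0\max(uy_0^+,vy_0^-)+\tfrac12\pi_1(uy_1^++vy_1^-). \tag{3}$$

Condition on $g$, on the announced bit and on passing step (5). Apply Lemma 1 with $y^+$ if the two bits agree, and with $y^-$ otherwise. The resulting bound depends only on the joint distribution of these events and Bob's measured label. Step (5) only permutes and measures computational basis states. To evaluate the bound, we may therefore suppose that the label and $Q$ were measured before $g$ was drawn.

If the label is $1$, only an announcement equal to the value of $Q$ passes step (5), and that value equals $g$ with probability $\frac12$. If the label is $0$, we allow Alice the better of the two announcements. This proves (3).

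### 3.2 Cheat sensitive sealing

Now let $x^+,x^-\in\mathcal X$, and let $\pi_k$ refer to Alice's label after step (2). Condition on $b$ and $g$. Apply Lemma 1 with $x^+$ if they agree, and with $x^-$ otherwise.

Until the test, Alice uses her label only as a control. To evaluate the bound, we may suppose it was measured after step (2). If it is $0$, then $Q$ does not depend on $b$, so $g=b$ with probability $\frac12$. Hence
$$us+vf\le\pi_1\max(ux_1^+,vx_1^-)+\tfrac12\pi_0(ux_0^++vx_0^-). \tag{4}$$

### 3.3 Choice of the weights

Bounds (3) and (4) have the same form. Call label $0$ *free* for a dishonest Alice and label $1$ *free* for a dishonest Bob. Let $r$ be the honest probability of the free label, so $r=1-p$ for Alice and $r=p$ for Bob. In this subsection we list weights in the order (free, other). We let $\eta>0$ be small.

**Version II.** Put $m=r+(1-r)/\sqrt2+\eta$. Use the weight $m(1,\sqrt2)$ in the test and the weight $(1,1/\sqrt2)$ in the preparation. The free labels of the two participants differ, so both pairs of weights are opposite. Lemma 1(b) and (c) apply. With $u=1$ and $v=0$ we obtain
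$$s\le m\,(\pi_{\rm free}+\pi_{\rm other}/\sqrt2)\le m^2 .$$
Since $m=1-\kappa p+\eta$ for Alice and $m=1/\sqrt2+\kappa p+\eta$ for Bob, this proves the existence part of Theorem 2.

**Version I.** Put $t=r/(1-r)$. For $0\le\xi<1$, define
$$h_\pm=\big[r+(1-r)(1\pm\xi)^{-2}\big]^{-1/2}.$$
The two weights $(1+\eta)h_\pm^{-1}(1,1\pm\xi)$ satisfy the condition of Lemma 1(a). If the test includes them, then (3) or (4) with $u=h_+$ and $v=h_-$ gives
$$h_+s+h_-f\le1+\eta. \tag{5}$$

Write $h_\pm=(1\pm\theta)/W$. We show that
$$W^2\le1+3t\theta^2. \tag{6}$$
Define acute angles $\varphi\mp\gamma$ by $\cot(\varphi\mp\gamma)=\sqrt t\,(1\pm\xi)$. Put $M=\tan\varphi$ and $\Gamma=\tan\gamma$. Then $\sqrt r\,h_\pm=\cos(\varphi\mp\gamma)$, so
$$\theta=M\Gamma,\qquad W^2=r(1+M^2)(1+\Gamma^2).$$
Averaging the two cotangents gives $\sqrt t=M(1+\Gamma^2)/(M^2-\Gamma^2)$. Consequently
$$t\theta^2\ge\Gamma^2(1+\Gamma^2)^2,\qquad r=\frac{M^2(1+\Gamma^2)^2}{(1+M^2)(M^2+\Gamma^4)} .$$
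Thus $W^2\le(1+\Gamma^2)^3\le1+3\Gamma^2(1+\Gamma^2)^2$, which proves (6).

As $\xi$ runs over $[0,1)$, $\theta$ takes every value in $[0,1)$. For each participant, include in the test finitely many $\xi$ whose values of $\theta$ are $\eta$-dense in $[0,1]$. Put $c^2=3t/2$. By (5), (6) and $f=1-s-\delta$, every $\theta\in[0,1]$ satisfies
$$\theta(2s-1)\le(1-\theta)\delta+c^2\theta^2+\eta',$$
where $\eta'\to0$ as $\eta\to0$, uniformly over strategies. Taking $\theta=\min(1,\sqrt{\delta+\eta'}/c)$ gives
$$s\le\tfrac12+c\sqrt{\delta+\eta'}+\eta' .$$
So (1) holds for small $\eta$, with
$$c_A^2=\frac{3(1-p)}{2p},\qquad c_B^2=\frac{3p}{2(1-p)} .$$
These pairs cover the curve $c_Ac_B=3/2$, which proves the existence part of Theorem 1.

Version I is also approximately sealing in the sense of [10]. Bob's two possible states have trace distance $p$. Even if he ignores the risk of detection, he guesses $b$ with probability at most $(1+p)/2$.

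### 3.4 Construction of the sub-protocols

**Steps.** A *point* $P=(P^A;P^B)$ has positive coordinates $P_i$, indexed by two disjoint finite sets $I_A$ and $I_B$. Inequalities between points are coordinatewise. A *configuration* $\nu$ is a finitely supported nonnegative function on points, and $[P]$ denotes unit mass at $P$. On the space with basis $|P\rangle$, $P\in\operatorname{supp}\nu$, put
$$|\nu\rangle=\sum_P\sqrt{\nu(P)}\,|P\rangle,\qquad X_i=\sum_PP_i|P\rangle\langle P| .$$

An *$A$-step* from $\nu$ to a configuration $\nu'$ of equal mass is a contraction $C$ such that $C|\nu\rangle=|\nu'\rangle$, $C$ connects only points with equal $P^B$, and
$$CX_iC^\dagger\le X_i'\qquad(i\in I_A). \tag{7}$$
$B$-steps are defined symmetrically. We write $\nu\Rightarrow\nu'$ if a finite sequence of steps leads from $\nu$ to $\nu'$. We need four facts.

*Reversal.* Condition (7) says $\|X_i'^{-1/2}CX_i^{1/2}\|\le1$, so it is equivalent to $C^\dagger X_i'^{-1}C\le X_i^{-1}$. Also $C^\dagger|\nu'\rangle=|\nu\rangle$, because the norms agree. So inverting all coordinates reverses $\Rightarrow$.

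*Addition.* Steps can be rescaled, and a configuration $\omega$ can be added to both sides. For the latter, the isometry
$$U|P\rangle=\frac{\sqrt{\nu(P)}\,|P\rangle\oplus\sqrt{\omega(P)}\,|P\rangle}{\sqrt{\nu(P)+\omega(P)}}$$
intertwines the coordinate operators. With $U'$ defined likewise from $\nu'$, the new step is $U'^\dagger(C\oplus1)U$.

*Raising and merging.* The $A$-coordinates of a point can be raised, using $C=1$. Points with equal $P^B$ can be merged into their weighted mean, using $C=\langle\nu|/\||\nu\rangle\|$. The same holds with $A$ and $B$ exchanged.

*Matrix steps.* Fix $P^B$, vectors $a,a'\ge0$ with $a'\ne0$ and $a+a'>0$, matrices $0<S\le T$, and a vector $w$. Let $E_\lambda$ be the spectral projections of $S$, and let $\nu$ put mass $\|E_\lambda w\|^2$ at $(a+\lambda a';P^B)$. Define $\nu'$ from $T$ in the same way. Let $U,U'$ be the isometries sending each point to its normalized projection of $w$. Then $C=U'^\dagger U$ is a step, because
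$$UX_iU^\dagger\le a_i+a_i'S\le a_i+a_i'T,\qquad U'^\dagger(a_i+a_i'T)U'=X_i' .$$

**From steps to protocols.** Represent $\nu$ by the shared state $\sum_P\sqrt{\nu(P)}|P\rangle|P\rangle$. To apply a contraction means to perform a two-outcome measurement having it as a Kraus operator, and to reject on the other outcome. An $A$-step takes two messages.

1. Bob maps $|P\rangle$ to $|P^B\rangle|P\rangle$ and sends the second register.
2. Alice applies $\sum_{P,P'}C_{P'P}|P',P'\rangle\langle P,P|$ to her register and the message, and returns the message.
3. Bob applies the contraction $|P'^B\rangle|P'\rangle\mapsto|P'\rangle$.

Honest participants obtain the state representing $\nu'$ with certainty.

Let $\sigma$ be an honest Alice's reduced state, normalized to the probability that she has not rejected. For $i\in I_A$, the quantity $\operatorname{tr}\sigma X_i^{-1}$ never increases. In an $A$-step this follows from the reversed form of (7). In a $B$-step her operations preserve $P^A$. Bob's operations cannot affect $\sigma$. The same argument protects an honest Bob.

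**Lemma 2.** *Let $\nu=p_0[P^0]+p_1[P^1]$, and suppose*
$$P_i'>\big(p_0(P_i^0)^q+p_1(P_i^1)^q\big)^{1/q}\quad\text{for all }i. \tag{8}$$
*Then $\nu\Rightarrow[P']$ in each of the following cases:*

*(i) $q=2$;*

*(ii) $q=1$, each participant has one coordinate, and one coordinate increases from $P^0$ to $P^1$ while the other decreases.*

Lemma 1 follows. For parts (a) and (b), give $P^k$ the coordinates $1/x_k$ $(x\in\mathcal X)$ and $1/y_k$ $(y\in\mathcal Y)$, identify label $k$ with $P^k$, and take $P'=\mathbf1$. The non-increasing quantity starts at $\sum_kx_k\pi_k$ and ends at the acceptance probability. For part (c), take $P^k=(x_k;y_k)$, let $P'$ be the mean plus $\eta\mathbf1$, and run the reversed sequence with inverted coordinates. The quantity then starts at $\sum_kp_kx_k+\eta$ and ends at $\sum_kx_k\pi_k$.

Case (ii) is essentially Mochon's weak coin flipping theorem [11]. The proof below covers both cases. Its second half adapts the duality and catalyst arguments of [11,12]. The convexity step in its first half is the familiar one behind Bochner's tube theorem.

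We use Löwner's theorem in the following form [14]. A positive function on $(0,\infty)$ is operator monotone if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part on the upper half-plane. Such a function is concave, and its extension has argument between $0$ and $\arg\lambda$ at $\lambda$.

*Proof of Lemma 2.* Call a real function $F$ on points *monotone* if $\sum\mu F\le\sum\mu'F$ whenever $\mu\Rightarrow\mu'$. We first prove that
$$p_0F(P^0)+p_1F(P^1)\le F(P) \tag{9}$$
for every monotone $F$ and every point $P$ satisfying the inequalities (8).

Raising shows that $F$ is nondecreasing. Take $c>0$ below all coordinates of $P^0$ and $P^1$, and put
$$F_c(z)=F(c\mathbf1+z)-F(c\mathbf1)+1\ge1,\qquad G(u)=\log F_c(e^u).$$
Let $J$ be a nonempty subset of $I_A$ or of $I_B$, with indicator vector $\mathbf1_J$. The matrix steps show that $F_c$ is operator monotone in a common factor multiplying the coordinates in $J$. Hence $\zeta\mapsto G(u+\zeta\mathbf1_J)$ extends to the strip $|\operatorname{Im}\zeta|<\pi$, with imaginary part between $0$ and $\operatorname{Im}\zeta$. In particular $0\le\partial_iG\le1$, so $G$ is Lipschitz.

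Let $\tilde G$ be the convolution of $G$ with a centred Gaussian. It is entire and real at real points. Since $G$ is Lipschitz, $\operatorname{Im}\tilde G(u+i\phi)$ is bounded uniformly in real $u$ when $\phi$ is bounded.

The extensions above have bounded imaginary part. They therefore differ from $G(u)$ by amounts that are locally bounded in $\zeta$, uniformly in $u$. So they can be averaged against the Gaussian, and $\tilde G$ inherits their bounds. Thus
$$H(\phi)=\sup_u\operatorname{Im}\tilde G(u+i\phi)$$
satisfies $H(0)=0$, $H(\pi\mathbf1_J)\le\pi$ and $H(-\pi\mathbf1_J)\le0$. Moreover $H$ is convex. This follows from the three-lines theorem, applied to $\exp\big(-i\tilde G(u+i\phi+\zeta(\phi'-\phi))\big)$ on $0\le\operatorname{Im}\zeta\le1$.

Define
$$\phi_+=\max\big(0,\max_{I_A}\phi_i\big)+\max\big(0,\max_{I_B}\phi_i\big),\qquad \phi_-=(-\phi)_+ .$$
Slicing $\phi$ into level sets writes it as a nonnegative combination of vectors $\mathbf1_J$ with total coefficient $\phi_+$ and vectors $-\mathbf1_J$ with total coefficient $\phi_-$. Convexity and complex conjugation give
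$$-\phi_-\le\operatorname{Im}\tilde G(u+i\phi)\le\phi_+\qquad\text{if }\phi_++\phi_-\le\pi. \tag{10}$$

Now consider
$$z_i(\lambda)=\left(\frac{(P_i^0-c)^q+\lambda(P_i^1-c)^q}{1+\lambda}\right)^{1/q}.$$
For $\operatorname{Im}\lambda>0$, put $\vartheta=\arg\lambda$ and $\vartheta'=\arg(1+\lambda)$. The fraction has argument in $[-\vartheta',\vartheta-\vartheta']$, and this argument has the sign of $P_i^1-P_i^0$. In case (i) the square roots halve all arguments. In case (ii) the two arguments have opposite signs. In both cases $\phi=\arg z(\lambda)$ satisfies $\phi_+\le\vartheta-\vartheta'$ and $\phi_-\le\vartheta'$.

By (10), the function $(1+\lambda)\exp\tilde G(\log z(\lambda))$ has argument in $[0,\vartheta]$. It is holomorphic on the slit plane and positive on $(0,\infty)$, so it is concave there by Löwner's theorem. Letting the Gaussian shrink shows that $(1+\lambda)F_c(z(\lambda))$ is concave. Equivalently, $F_c(z(p/(1-p)))$ is concave in $p$. Comparing with its limits at $p=0$ and $p=1$ gives
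$$p_0F(P^0)+p_1F(P^1)\le F\big(c\mathbf1+z(p_1/p_0)\big).$$
For small $c$ the last point lies below $P$. This proves (9).

We now pass from (9) to a sequence of steps. For any points $R<R'$ and $Z$, and all sufficiently small $\lambda>0$,
$$[R]+\lambda[Z]\Rightarrow(1+\lambda)[R'],\qquad(1+\lambda)[R]\Rightarrow[R']+\lambda[Z]. \tag{11}$$
For the first relation, raise $Z$ above $R$. Raise mass $\sqrt\lambda$ from $R$ to $(R^A;Z^B)$ and merge it with $Z$. Raise the remaining mass at $R$ to the same $A$-coordinates, and merge again. The result is $R+O(\sqrt\lambda)$, which can be raised to $R'$. The second relation follows by reversal.

Choose $P<P''<P'$ with $P$ satisfying (8). The differences $\mu'-\mu$ with $\mu\Rightarrow\mu'$ form a convex cone $\mathcal C$ in the space of finitely supported functions with sum zero. Apply the two relations (11) through a point between $P$ and $P''$. For any $Z,Z'$ and small $\lambda$, this gives
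$$[P'']-[P]+\lambda([Z']-[Z])\in\mathcal C .$$
So $[P'']-[P]$ is an algebraic interior point of $\mathcal C$.

Suppose $[P'']-\nu\notin\mathcal C$. The Hahn–Banach theorem then gives a nonzero linear functional that is nonnegative on $\mathcal C$ and nonpositive on $[P'']-\nu$. It is given by a monotone function $F$, and it is strictly positive at the interior point. Hence $F(P)<F(P'')\le\sum\nu F$, contradicting (9).

Therefore $\nu+\omega\Rightarrow[P'']+\omega$ for some configuration $\omega$. Repeating small multiples of this transition converts any amount of $\nu$, using any positive multiple of $\omega$. By (11), $\nu\Rightarrow\lambda_0\omega+\omega'$ for some $\lambda_0>0$ and some configuration $\omega'$. For $0<\eta<1$ we obtain
$$\nu\Rightarrow(1-\eta)\nu+\eta(\lambda_0\omega+\omega')\Rightarrow(1-\eta)[P'']+\eta(\lambda_0\omega+\omega').$$
Raise the last term to a single point that does not depend on $\eta$. For small $\eta$, (11) absorbs it and gives $[P']$. $\square$

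### 3.5 Optimality

Consider an arbitrary protocol. We may purify the honest operations, so that each participant applies unitaries and measures only at the end. In this subsection $b,g\in\{+1,-1\}$, and $\mathbb E$ denotes the uniform average over them.

Let $|\psi_b\rangle$ be the honest state after commitment. Write Bob's reduced state as $\rho_b=\rho+b\Delta$. By committing to a uniform superposition of the two bits, Alice obtains a purification of $\rho$.

Let $L$ be the symmetric logarithmic derivative: the Hermitian operator on the support of $\rho$ with $L\rho+\rho L=2\Delta$. For Hermitian $A$,
$$\operatorname{tr}\Delta A=\operatorname{Re}\operatorname{tr}\rho AL. \tag{12}$$
Taking diagonal entries in an eigenbasis of $L$, and using $\pm\Delta\le\rho$, gives $\|L\|\le1$. Put $\chi=\operatorname{tr}\rho L^2=\operatorname{tr}\Delta L$.

**Proof of inequality (2).** Let Bob commit honestly, measure with Kraus operators $N_g=(1+gL)/\sqrt{2(1+L^2)}$, and continue honestly. Alice always accepts $|\psi_b\rangle$. So, given $b$, he wins with probability at least $(\operatorname{tr}\rho_bN_b)^2$. By (12) and concavity in $L^2$,
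$$\sqrt{P_B}\ge\mathbb E\operatorname{tr}\rho_bN_b=\operatorname{tr}\rho\sqrt{(1+L^2)/2}\ge1/\sqrt2+\kappa\chi. \tag{13}$$

Alice uses the attack of [3]. She commits to the superposition and then steers the state towards $|\psi_g\rangle$ by Uhlmann's theorem. This gives $\sqrt{P_A}\ge\mathbb E\,\mathcal F(\rho,\rho_b)$, where $\mathcal F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.

To bound the two fidelities together, give the Hermitian operators on the support of $\rho$ the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}\rho AB$. Define a self-adjoint map $\mathsf Z$ by $\langle A,\mathsf ZB\rangle=\operatorname{Re}\operatorname{tr}\Delta AB$. Then $\|\mathsf Z\|\le1$, and $\mathsf ZI=L$ for the identity operator $I$.

For each $b$ there is an orthonormal basis in which $\mathcal F(\rho,\rho_b)=\sum_j\sqrt{\rho_{jj}(\rho_b)_{jj}}$ [15]. Let $\Pi$ be the orthogonal projection onto operators diagonal in that basis. The map $\Pi\mathsf Z\Pi$ has eigenvectors $|j\rangle\langle j|$ with eigenvalues $\Delta_{jj}/\rho_{jj}$. The operator Jensen inequality for the square root [14] gives
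$$\mathcal F(\rho,\rho_b)=\big\langle I,\sqrt{\Pi(1+b\mathsf Z)\Pi}\;I\big\rangle\ge\big\langle I,\sqrt{1+b\mathsf Z}\;I\big\rangle .$$
The function $\frac12(\sqrt{1+z}+\sqrt{1-z})$ is concave in $z^2$, so it is at least $1-\kappa z^2$ on $[-1,1]$. Hence
$$\sqrt{P_A}\ge1-\kappa\langle\mathsf ZI,\mathsf ZI\rangle=1-\kappa\chi .$$
Adding (13) proves (2) and completes Theorem 2. $\square$

For Theorem 1, let $V_A(\theta)$ and $V_B(\theta)$ be the suprema of $(1+\theta)s+(1-\theta)f$ in the two games.

**Lemma 3.** *There is an absolute constant $K$ such that, for every protocol and all $0<\alpha,\beta\le\frac12$,*
$$V_A(\alpha)+V_B(\beta)\ge2+3\alpha\beta-K(\alpha+\beta)^3 .$$

*Proof.* Put $\tau=\alpha+\beta$. All $O(\cdot)$ constants below are absolute. Since $V_B\ge1$, we may assume $V_A(\alpha)\le1+3\alpha\beta$. We turn a certificate that limits Alice into an attack for Bob.

Let $U_1,\dots,U_n$ be Bob's unitaries in the opening phase, acting on his register and the message. We use Kitaev's semidefinite duality [12,16]. Given a final observable $W>0$ on Bob's register and his initial state $\rho$, the largest expectation of $W$ that Alice can produce is the infimum of $\operatorname{tr}\rho Y^{(0)}$ over chains
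$$Y^{(n)}=W,\qquad Y^{(j-1)}\otimes1\ge U_j^\dagger(Y^{(j)}\otimes1)U_j. \tag{14}$$
All operators in such a chain are positive definite.

For each $g$, let $W$ equal $1-\alpha gb$ when Bob accepts $b$, and $\tau^3$ when he rejects. On accepted runs this is Alice's payoff for the target $-g$. Choose chains whose first members $Y_g$ satisfy
$$\mathbb E\operatorname{tr}\rho Y_g\le V_A(\alpha)+2\tau^3. \tag{15}$$

Following (14) and its inverse along an honest run gives
$$\operatorname{tr}\rho_bY_g\ge1-\alpha gb,\qquad\operatorname{tr}\rho_bY_g^{-1}\le(1-\alpha gb)^{-1}.$$
By (15), the first inequality is tight up to $O(\tau^2)$. Thus $D_g=Y_g^{1/2}-Y_g^{-1/2}$ satisfies $\operatorname{tr}\rho_bD_g^2=O(\tau^2)$. Functional calculus gives $0\le Y_g-1-D_g\le D_g^2$ and $(Y_g^{-1/2}-1)^2\le D_g^2$. Writing $\|A\|_\rho=(\operatorname{tr}\rho A^2)^{1/2}$ for Hermitian $A$, we conclude that
$$\operatorname{tr}\Delta D_g=-\alpha g+O(\tau^2),\qquad\|Y_g^{-1/2}-1\|_\rho=O(\tau). \tag{16}$$

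Bob's attack is as follows. Put
$$a=2\tau,\qquad R_g=Y_g^{1/2}+agL,\qquad S=\mathbb E\,R_g^2,\qquad T=2(1+S)^{-1}.$$
After an honest commitment phase he measures with $N_g=R_gT/\sqrt2$ and guesses $g$. This is allowed because $\sum_gN_g^\dagger N_g=4S(1+S)^{-2}\le1$. He then replaces each $U_j$ by $(Y^{(j)})^{1/2}U_j(Y^{(j-1)})^{-1/2}$, using the chain for $g$. These operators are contractions by (14). If any of his operations fails, he gives up.

The inserted factors commute with Alice's operations and telescope. The resulting vector has overlap $\sqrt{1-\alpha gb}\,\operatorname{tr}\rho_bY_g^{-1/2}N_g$ with the honest final state, which Alice accepts. Therefore
$$V_B(\beta)\ge\mathbb E\,wA^2,$$
where
$$w=(1+\beta gb)(1-\alpha gb),\qquad A=\operatorname{Re}\operatorname{tr}\rho_b\big(1+agY_g^{-1/2}L\big)T .$$

Put $e=a\chi+\beta-\alpha$ and $d=1+egb$. We use $wA^2\ge2dA-d^2/w$. A scalar expansion gives
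$$\mathbb E\,d^2/w=1+a^2\chi^2+\alpha\beta+O(\tau^3). \tag{17}$$
Averaging first over $b$ gives
$$\mathbb E\,dA=\operatorname{tr}\rho T+a\,\mathbb E\operatorname{Re}\operatorname{tr}(g\rho+e\Delta)Y_g^{-1/2}LT .$$

Let $\gamma=\|T-1\|_\rho$. For Hermitian $B,B'$, the Cauchy–Schwarz inequality applied to $\rho_{+1}$ and $\rho_{-1}$ bounds both $|\operatorname{tr}\rho BLB'|$ and $|\operatorname{tr}\Delta BLB'|$ by $\|B\|_\rho\|B'\|_\rho$. Expand $Y_g^{-1/2}$ and $T$ around $1$. The term $g\operatorname{tr}\rho LT$ averages to zero, so (12) and (16) give
$$\mathbb E\,dA=\operatorname{tr}\rho T+a\,\mathbb E\,g\operatorname{tr}\Delta Y_g^{-1/2}+ae\chi+O(\tau^3+\tau^2\gamma). \tag{18}$$

Next,
$$2T=3-S+\frac{(S-1)^2}{1+S}\ge3-S+(T-1)^2 .$$
Expanding $S$ and using (12), we obtain
$$2\operatorname{tr}\rho T\ge3-\mathbb E\operatorname{tr}\rho Y_g-2a\,\mathbb E\,g\operatorname{tr}\Delta Y_g^{1/2}-a^2\chi+\gamma^2. \tag{19}$$

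Combine (15)–(19), noting that $\gamma^2-O(\tau^2\gamma)\ge-O(\tau^4)$. The result is
$$\begin{aligned}
V_A(\alpha)+V_B(\beta)&\ge2+2a\alpha-a^2\chi+2ae\chi-a^2\chi^2-\alpha\beta-O(\tau^3)\\
&=2+3\alpha\beta+4(\tau\chi-\alpha)^2-O(\tau^3).\qquad\square
\end{aligned}$$

**Proof of necessity in Theorem 1.** If (1) holds, then for each participant
$$V(\theta)\le\sup_{\delta\ge0}\big[1+2\theta c\sqrt\delta-(1-\theta)\delta+2\theta\varepsilon\big]=1+\frac{c^2\theta^2}{1-\theta}+2\theta\varepsilon .$$
Apply Lemma 3 with $\alpha=\lambda c_B$ and $\beta=\lambda c_A$, for small $\lambda>0$. This gives
$$2(c_A+c_B)\,\varepsilon\ge c_Ac_B(3-2c_Ac_B)\lambda-O(\lambda^2),$$
where the implied constant depends only on $c_A$ and $c_B$. If $c_Ac_B<3/2$, a suitable fixed $\lambda$ gives a positive lower bound on $\varepsilon$, valid for all protocols. $\square$

### 3.6 Practicability

In version I, steps (2) and (3) can be combined into one message of two qubits. Until the opening, Alice stores one qubit and Bob stores two. Unlike the proposal of [10], the scheme therefore needs quantum memory. Our analysis also assumes noiseless channels and devices.

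The main cost lies in the sub-protocols. They are finite for every $\varepsilon>0$, but Lemma 2 is an existence result and gives no bound on their length or dimension. For comparison, weak coin flipping with bias $\varepsilon$ takes $\exp(\Theta(\varepsilon^{-1/2}))$ messages [17,18]. Our results describe the limits of CSQBC, and we do not claim that these limits can be reached with present technology.

## 4. Conclusion

We have found two exact limits of cheat sensitive quantum bit commitment. Up to an arbitrarily small additive error, binding and sealing can both have quadratic detection, and the constants satisfy the sharp condition $c_Ac_B\ge3/2$. The probabilities of cheating without being caught obey the sharp bound $\sqrt{P_A}+\sqrt{P_B}\ge1+1/\sqrt2$, whose symmetric value is $\cos^4(\pi/8)$. Both limits are approached by a simple commitment followed by a joint test of one entangled pair. We have not treated the case $\varepsilon=0$, the number of messages needed, or noise.
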